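\documentclass[11pt]{article}

\usepackage{amssymb,amsfonts,amsmath,latexsym}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newenvironment{proof}{{\par\addvspace{0.1cm}\noindent \bf Proof. }}{\hfill$\Box$\par\medskip}

\numberwithin{equation}{section}

\def\e{\varepsilon}
\def\RR{\mathbb R}
\def\dpdq{\overrightarrow{dp}\cdot\overrightarrow{dq}}

\begin{document}

\title{Chord length and the M\"obius invariance of\\ average linking with circles}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem of O'Hara and Solanes that the renormalized energy of a planar domain, and the renormalized measure of the circles linked with a space curve, reduce to a double contour integral and are M\"obius invariant. The proof is elementary calculus on the chord length, and applies to curves of class $C^2$.
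\end{abstract}

\section{Introduction}

For a knot $K\subset\RR^3$ of length $L(K)$, O'Hara \cite{O1} extracted from a divergent integral the finite energy
\[
\lim_{\e\to0}\left(\int_{K\times K\setminus\Delta_\e}\frac{dp\,dq}{|q-p|^2}-\frac{2L(K)}{\e}\right),
\]
where $\Delta_\e$ is the set of pairs of points at distance at most $\e$. M\"obius transformations do not preserve the cut-off, but they do preserve the limit (cf.\ \cite{BFHW}). After the extension to surfaces by Auckly and Sadun \cite{AS}, O'Hara and Solanes \cite{OS1} renormalized in the same spirit the energy of a planar domain and the measure of the circles linked with a space curve. Their main result is that these quantities exist, reduce to a convergent integral over pairs of points of the curve, and are M\"obius invariant. Here we give an elementary proof of this result.

In \cite{OS1} the reduction rests on an integral formula of Pohl \cite{Poh} in the case of circles, and on series expansions in two small parameters in the case of domains. The invariance is deduced from Gauss-Bonnet formulas in hyperbolic space (cf.\ \cite{So}), and a second proof is sketched which follows parallel curves through an inversion. Later, compact domains were treated by analytic continuation in \cite{OS2}. The double integral itself reappeared, multiplied by $-4$, as one term in Ishizeki and Nagasawa's decomposition of the knot energy. Its invariance is proved directly in \cite{IN}, and again in \cite{BIN}. That gives the theorem of O'Hara and Solanes once it is combined with the reductions of \cite{OS1}.

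\bigskip
The statements to be proved are the following. All of them involve the integral
\begin{equation}\label{introI}
I(K)=-\frac12\int_{K\times K}\cos\tau\sin\theta_p\sin\theta_q\,\frac{dp\,dq}{|q-p|^2}.
\end{equation}
Here $\theta_p,\theta_q$ are the angles that the chord $q-p$ makes with the tangent vectors at $p,q$, and $\tau$ is the angle between the oriented planes that these vectors span with the chord. For plane curves one takes oriented angles and omits $\cos\tau$.

Let $\Omega\subset\RR^2$ be a domain with compact boundary $K$ of curvature $\kappa$. Let $V(\cdot,\Omega)$ be its renormalized potential, and $\Omega_\delta$ the set of its points at distance at least $\delta$ from $K$. Then (cf.\ Theorems \ref{thmdomain} and \ref{thmcurve})
\begin{align*}
E(\Omega)&:=\lim_{\delta\to0}\left(\int_{\Omega_\delta}V(w,\Omega)\,d^2w+\frac{\pi L(K)}{4\delta}\right)=I(K)+\frac\pi8\int_K\kappa\,ds,\\
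E(K)&:=\lim_{\e\to0}\left(\frac{2L(K)}{\e}-\int_{\Omega\times\Omega^c\setminus\Delta_\e}\frac{d^2w\,d^2z}{|z-w|^4}\right)=I(K).
\end{align*}
For a closed curve $K\subset\RR^3$, let $\lambda(\gamma,K)$ be its linking number with an oriented circle $\gamma$ of radius $R$, and let $d\gamma$ be the invariant measure on circles. Then (cf.\ Theorem \ref{thmcurve})
\[
E(K):=\lim_{\e\to0}\left(\frac{3\pi L(K)}{8\e}-\frac{3}{16\pi}\int_{R>\e}\lambda(\gamma,K)^2\,d\gamma\right)=I(K).
\]
A M\"obius transformation that keeps $K$ compact preserves $E(K)$. It also preserves $E(\Omega)$, provided $\Omega$ and its image are both compact or both unbounded (cf.\ Corollaries \ref{invdomain} and \ref{invcurve}). The curves may be disconnected, and need only be of class $C^2$.

\bigskip
Our starting point is that, in terms of the chord length $r=|q-p|$ and of parameters $s,t$ for $p,q$, the integral \eqref{introI} is just
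\[
I(K)=\frac12\int_{K\times K}\frac{r_{st}}{r}\,ds\,dt.
\]
The invariance then comes from the product rule (Proposition \ref{invariance}). Moreover, each cut-off amounts to replacing $1/r$ by a Lipschitz function of $r$, and a single integration by parts yields both the counterterm and the finite part (Lemma \ref{parts}). For circles, the fundamental theorem of calculus takes the place of Pohl's formula (Lemma \ref{slice}). For domains, an exact expression for the distance to a parallel curve takes the place of the series expansions (Proposition \ref{parallel}). Ideas borrowed from earlier work are credited where they occur. The Gauss-Bonnet formulas and the lower bounds of \cite{OS1} are neither used nor reproved.

\section{The chord length}

By a {\em curve} we mean a compact oriented one-dimensional $C^2$ submanifold $K\subset\RR^n$ without boundary, where $n\ge2$. Points $p,q\in K$ have arc-length parameters $s,t$ and unit tangent vectors $T_p,T_q$. Primes, and the subscripts $s,t$, denote derivatives along $K$. For $p\neq q$ put
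\[
r=|q-p|,\qquad e=\frac{q-p}{r},\qquad v^\perp=v-(v\cdot e)e.
\]
Since $e_t=T_q^\perp/r$, we have
\begin{equation}\label{derivatives}
r_s=-e\cdot T_p,\qquad r_t=e\cdot T_q,\qquad r_{st}=-\frac{T_p^\perp\cdot T_q^\perp}{r}.
\end{equation}
Hence
\begin{equation}\label{angles}
\cos\theta_p\cos\theta_q=-r_sr_t,\qquad
\cos\tau\sin\theta_p\sin\theta_q=-r\,r_{st},\qquad
T_p\cdot T_q=-r_sr_t-r\,r_{st}.
\end{equation}

Distinct components of $K$ are a positive distance apart. If $p,q$ lie on the same component, the length $|t-s|$ of the shorter arc between them satisfies
\begin{equation}\label{chordarc}
r\le|t-s|\le Cr
\end{equation}
for a constant $C$, because $K$ is compact and embedded. As $q-p=(t-s)T_p+O((t-s)^2)$, it follows that $T_p^\perp=O(r)$, and likewise $T_q^\perp=O(r)$. Thus {\em $r_{st}/r$ is bounded}, and \eqref{introI} is the convergent integral
\begin{equation}\label{defI}
I(K)=\frac12\int_{K\times K}\frac{r_{st}}{r}\,ds\,dt.
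\end{equation}
By the chain rule, \eqref{defI} holds in any positively oriented parametrization. Reversing the orientation of all the components does not change $I(K)$.

\subsection{M\"obius invariance}

\begin{proposition}\label{invariance}
If $f$ is a M\"obius transformation with $f(K)\subset\RR^n$, then $I(f(K))=I(K)$.
\end{proposition}

\begin{proof}
Similarities clearly preserve \eqref{defI}, so we may assume that $f(x)=x/|x|^2$ and $0\notin K$. Then $\tilde r=|f(q)-f(p)|$ equals $r/(|p||q|)$. Putting $\phi(s)=-\log|p(s)|$, the product rule gives
\[
\frac{\tilde r_{st}}{\tilde r}-\frac{r_{st}}{r}=\phi'(s)\frac{r_t}{r}+\phi'(t)\frac{r_s}{r}+\phi'(s)\phi'(t).
\]
Integrate over $\{r>\e\}$. The first term on the right contributes nothing, since $K$ is closed and so, for each $s$,
\[
\int_{\{r>\e\}}\frac{r_t}{r}\,dt=\int_K\frac{\partial}{\partial t}\log\max(r,\e)\,dt=0.
\]
The same goes for the second term. As $\e\to0$, the integral of the third term tends to $(\int_K\phi'\,ds)^2=0$, and that of the left hand side tends to $2I(f(K))-2I(K)$.
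\end{proof}

The same cancellation of logarithmic derivatives is at work in \cite{IN} and \cite[Section 2]{BIN}. Writing the integrand as $r_{st}/r$ removes the computations that lead up to it there.

\subsection{Cutting off the diagonal}

For a Lipschitz function $H$ on $[0,\infty)$ put
\[
Q(H)=\int_{K\times K}r_s\,\frac{\partial H(r)}{\partial t}\,ds\,dt.
\]
The following is a scalar form of an integration by parts of Banchoff and Pohl \cite{BP}, which is carried out with moving frames, for powers of $r$, in \cite{OS1,O2}.

\begin{lemma}\label{parts}
Let $H_\e$, $\e>0$, be Lipschitz functions on $[0,\infty)$. Suppose that $rH_\e(r)$ is bounded uniformly in $r$ and $\e$, and tends to a constant $a$ for each $r>0$ as $\e\to0$. Then
\[
Q(H_\e)=2H_\e(0)L(K)-2aI(K)+o(1).
\]
\end{lemma}

\begin{proof}
Fix $p$ and cut $K$ at $p$. Since $r_{st}$ is bounded, $H_\e(r)r_s$ is a Lipschitz function of $t$ on the resulting arc and on the other components. By \eqref{derivatives}, it tends to $-H_\e(0)$ as $t\downarrow s$, and to $H_\e(0)$ as $t\uparrow s$. So its derivative has total integral $2H_\e(0)$. Integrating this in $s$ we get
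\[
Q(H_\e)+\int_{K\times K}rH_\e(r)\,\frac{r_{st}}{r}\,ds\,dt=2H_\e(0)L(K).
\]
By dominated convergence, the integral tends to $2aI(K)$.
\end{proof}

\begin{corollary}\label{hard}
With $\dpdq=T_p\cdot T_q\,ds\,dt$,
\begin{align*}
I(K)&=\lim_{\e\to0}\left(\frac{L(K)}{\e}-\frac12\int_{K\times K\setminus\Delta_\e}\cos\theta_p\cos\theta_q\,\frac{dp\,dq}{|q-p|^2}\right)\\
&=\lim_{\e\to0}\left(\frac{L(K)}{2\e}-\frac14\int_{K\times K\setminus\Delta_\e}\frac{\dpdq}{|q-p|^2}\right).
\end{align*}
\end{corollary}

\begin{proof}
The first equality is Lemma \ref{parts} for $H_\e(r)=1/\max(r,\e)$. By \eqref{angles}, the second is the average of the first and \eqref{defI}.
\end{proof}

\section{The energy of planar domains}

\subsection{Parallel curves}

Let $N$ be a unit normal field of class $C^1$ along a curve $K$, and put $\kappa=T'\cdot N=-T\cdot N'$. Let $K_\delta$ be the parallel curve parametrized by $q+\delta N_q$, $q\in K$.

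\begin{proposition}\label{parallel}
As $\delta\downarrow0$,
\[
\int_{K\times K_\delta}\frac{\dpdq}{|q-p|^2}=\frac{\pi L(K)}{\delta}-4I(K)-\frac\pi2\int_K\kappa\,ds+o(1).
\]
\end{proposition}

\begin{proof}
We compare with the kernel $1/(r^2+\delta^2)$ on $K\times K$. The functions $H_\delta(r)=\int_r^\infty(x^2+\delta^2)^{-1}dx$ satisfy the hypotheses of Lemma \ref{parts} with $a=1$, and $H_\delta(0)=\pi/(2\delta)$. So, by \eqref{angles},
\begin{equation}\label{model}
\begin{split}
\int_{K\times K}\frac{T_p\cdot T_q}{r^2+\delta^2}\,ds\,dt
&=Q(H_\delta)-\int_{K\times K}\frac{r^2}{r^2+\delta^2}\,\frac{r_{st}}{r}\,ds\,dt\\
&=\frac{\pi L(K)}{\delta}-4I(K)+o(1).
\end{split}
\end{equation}

For $p\ne q$ in $K$ let $k=2(p-q)\cdot N_q/r^2$. By Taylor's formula and \eqref{chordarc}, $k$ is bounded and tends to $\kappa(q)$ as $p\to q$. The distance $\rho$ from $p$ to $q+\delta N_q$ is given exactly by
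\[
\rho^2=(1-\delta k)r^2+\delta^2.
\]
Therefore the integrand in the statement and the one in \eqref{model} differ by
\begin{equation}\label{difference}
\frac{T_p\cdot(T_q+\delta N'_q)}{\rho^2}-\frac{T_p\cdot T_q}{r^2+\delta^2}
=\frac{\delta}{\rho^2}\left(T_p\cdot N_q'+\frac{k\,r^2}{r^2+\delta^2}\,T_p\cdot T_q\right).
\end{equation}
The expression in parentheses is bounded, so pairs on different components contribute $O(\delta)$. For the other pairs, substitute $s=t+\delta x$ along the shorter arc from $q$ to $p$. Then $\delta\rho^{-2}ds=\delta^2\rho^{-2}dx$, and by \eqref{chordarc} the factor $\delta^2\rho^{-2}$ is at most a constant times $1/(1+x^2)$ for small $\delta$.

For fixed $t$ and $x\neq0$ we have $r/\delta\to|x|$. Hence this factor tends to $1/(1+x^2)$, and the expression in parentheses tends to
\[
-\kappa(q)+\frac{\kappa(q)x^2}{1+x^2}=-\frac{\kappa(q)}{1+x^2}.
\]
By dominated convergence, the integral of \eqref{difference} tends to
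\[
-\int_K\kappa\,dt\int_\RR\frac{dx}{(1+x^2)^2}=-\frac\pi2\int_K\kappa\,dt.
\]
\end{proof}

When $N$ is the principal normal of a smooth space curve, this is \cite[Proposition 5.19]{OS1}, in view of Corollary \ref{hard}.

\subsection{Renormalized energy of a domain}

Let $\Omega\subset\RR^2$ be a closed domain, not necessarily bounded or connected, whose boundary is a curve $K$. We give $K$ the boundary orientation and take the inner normal as $N$, so that $\kappa$ is the signed curvature.

\begin{definition}[\cite{AS,OS1}]\label{defdomain}\rm
The {\em renormalized potential} at an interior point $w$, and the {\em renormalized energy} of $\Omega$, are
\begin{align*}
V(w,\Omega)&=\lim_{\e\to0}\left(\int_{\Omega\setminus B_\e(w)}\frac{d^2z}{|z-w|^4}-\frac{\pi}{\e^2}\right),\\
E(\Omega)&=\lim_{\delta\to0}\left(\int_{\Omega_\delta}V(w,\Omega)\,d^2w+\frac{\pi L(K)}{4\delta}\right),
\end{align*}
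where $\Omega_\delta=\{w\in\Omega\mid d(w,K)\ge\delta\}$.
\end{definition}

\begin{theorem}\label{thmdomain}
The limit defining $E(\Omega)$ exists, and
\[
E(\Omega)=I(K)+\frac\pi8\int_K\kappa\,ds.
\]
\end{theorem}

\begin{proof}
We pass to a contour integral as in \cite{OS1,OS2}. The integral of $|z-w|^{-4}$ over $\RR^2\setminus B_\e(w)$ is $\pi/\e^2$, so $V(w,\Omega)=-\int_{\Omega^c}|z-w|^{-4}d^2z$. For small $\delta$, the boundary of $\Omega_\delta$ is $K_\delta$, with outer normal $-N_q$ at $q+\delta N_q$. The outer normal of $\Omega^c$ at $p$ is $N_p$. Now
\[
\frac{1}{|z-w|^4}=-\frac14\sum_{i=1}^2\frac{\partial^2}{\partial w_i\,\partial z_i}\frac{1}{|z-w|^2}.
\]
Apply the divergence theorem in $z$ and then in $w$. Only one of the two regions is unbounded, and the fields decay at least quadratically there, so no term comes from infinity. Since $N_p\cdot N_q=T_p\cdot T_q$, we obtain
\[
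\int_{\Omega_\delta}V(w,\Omega)\,d^2w=-\int_{\Omega_\delta\times\Omega^c}\frac{d^2w\,d^2z}{|z-w|^4}=-\frac14\int_{K\times K_\delta}\frac{\dpdq}{|q-p|^2}.
\]
Proposition \ref{parallel} finishes the proof.
\end{proof}

Substituting for $I(K)$ from \eqref{introI} and Corollary \ref{hard} gives the three expressions of $E(\Omega)$ in \cite[Theorems 4.8 and 4.10]{OS1}.

\begin{corollary}\label{invdomain}
If $\Omega$ is compact, then $E(\Omega)=I(K)+\pi^2\chi(\Omega)/4$. If $f$ is a M\"obius transformation with $f(K)\subset\RR^2$, and $\Omega$, $f(\Omega)$ are both compact or both unbounded, then $E(f(\Omega))=E(\Omega)$.
\end{corollary}

\begin{proof}
By the theorem of turning tangents, $\int_K\kappa\,ds$ equals $2\pi\chi(\Omega)$ if $\Omega$ is compact, and $-2\pi\chi(\overline{\Omega^c})$ otherwise. So $f$ preserves this term, and it preserves $I(K)$ by Proposition \ref{invariance}.
\end{proof}

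\section{Average linking with circles}

We treat at the same time circles in $\RR^3$ and pairs of points in $\RR^2$, both being spheres of codimension two. We write $b_n$ for the volume of the unit ball of $\RR^{n-1}$, so $b_2=2$ and $b_3=\pi$.

\subsection{Slicing by hyperplanes}

For $u\in\mathbb S^{n-1}$ and $h\in\RR$ let $\wp=\{x\in\RR^n\mid u\cdot x=h\}$. For each $u$ and almost every $h$, Sard's theorem shows that $\wp$ meets $K$ transversally in finitely many points. These carry the signs $\sigma(p)=\mathrm{sign}(u\cdot T_p)$. Substituting $h=u\cdot p$ on each arc where $u\cdot T_p\ne0$ gives, for any bounded Borel function $g$ on $K$,
\begin{equation}\label{substitution}
\int_\RR\ \sum_{p\in K\cap\wp}\sigma(p)g(p)\,dh=\int_K g(p)\,u\cdot T_p\,ds.
\end{equation}

The next lemma is an integrated form of Pohl's formula \cite{Poh}. In this form it can be proved without computing any Jacobian in the space of hyperplanes.

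\begin{lemma}\label{slice}
For every Lipschitz function $H$ on $[0,\infty)$,
\[
\int_{\mathbb S^{n-1}}\int_\RR\ \sum_{p,q\in K\cap\wp}\sigma(p)\sigma(q)H(|q-p|)\,dh\,du=b_nQ(H),
\]
where the sum runs over all ordered pairs, including those with $p=q$.
\end{lemma}

\begin{proof}
The arcs of $K$ in the half-space $u\cdot x>h$ begin at the points of $K\cap\wp$ with $\sigma=1$, and end at those with $\sigma=-1$. Hence, for $p\in K\cap\wp$,
\[
\sum_{q\in K\cap\wp}\sigma(q)H(|q-p|)=-\int_{\{q\in K\,\mid\,u\cdot e>0\}}\frac{\partial H(r)}{\partial t}\,dt.
\]
Take the right hand side, which is bounded and makes sense for all $p\in K$, as $g(p)$ in \eqref{substitution}. By Fubini's theorem, the integral in the statement is
\[
-\int_{K\times K}\frac{\partial H(r)}{\partial t}\left(\int_{\{u\cdot e>0\}}u\cdot T_p\,du\right)ds\,dt.
\]
The integral of $u$ over the hemisphere $u\cdot e>0$ is $b_ne$. So the inner integral is $b_n\,e\cdot T_p=-b_nr_s$.
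\end{proof}

\subsection{Renormalized measure of linked spheres}

An oriented sphere $\gamma\subset\RR^n$ of codimension two is given by its center $c$, its radius $R$, and the unit normal $u$ of the hyperplane $\wp$ that contains it. The M\"obius invariant measure on such spheres is normalized as
\[
d\gamma=R^{-n-1}\,dR\,dc\,du.
\]
Let $[\gamma]\subset\wp$ be the ball bounded by $\gamma$. For almost every $\gamma$, the linking number is
\[
\lambda(\gamma,K)=\sum_{p\in K\cap[\gamma]}\sigma(p).
\]
As in \cite{OS1}, we expand its square and integrate first within $\wp$. The analogous average over circles of a fixed radius was computed by des Cloizeaux and Ball \cite{dCB}.

\begin{proposition}\label{spheres}
There is a constant $a_n$, with $a_2=2$ and $a_3=8/3$, such that
\[
\int_{R>\e}\lambda(\gamma,K)^2\,d\gamma=\frac{2b_n^2}{\e}L(K)-2a_nb_nI(K)+o(1).
\]
\end{proposition}

\begin{proof}
Given $p,q\in\wp$ at distance $r$, let $H_\e(r)$ be the measure, for $R^{-n-1}dR\,dc$ with $c\in\wp$, of the balls of radius $R>\e$ that contain both points. Expanding $\lambda^2$ and using Lemma \ref{slice}, we get
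\[
\int_{R>\e}\lambda(\gamma,K)^2\,d\gamma
=\int_{\mathbb S^{n-1}}\int_\RR\ \sum_{p,q\in K\cap\wp}\sigma(p)\sigma(q)H_\e(|q-p|)\,dh\,du=b_nQ(H_\e),
\]
provided $H_\e$ is Lipschitz. To check this, integrate in $R$ and cut $\wp$ along the bisector of $p$ and $q$:
\begin{align*}
H_\e(r)&=\frac1n\int_\wp\max(\e,|c-p|,|c-q|)^{-n}\,dc\\
&=\frac2n\int_{\{x\in\RR^{n-1}\,\mid\,x_1>r/2\}}\max(\e,|x|)^{-n}\,dx.
\end{align*}
The integrals over the slices $x_1=\mathrm{const}$ are bounded, so $H_\e$ is indeed Lipschitz. By its definition, $H_\e(0)=\int_\e^\infty b_nR^{-2}dR=b_n/\e$. As $\e\downarrow0$, scaling shows that $rH_\e(r)$ increases to
\[
a_n=\frac2n\int_{x_1>1/2}\frac{dx}{|x|^n}<\infty.
\]
In particular $a_2=\int_{1/2}^\infty x_1^{-2}dx_1=2$ and $a_3=\frac23\int_{1/2}^\infty2x_1^{-2}dx_1=\frac83$. Now apply Lemma \ref{parts}.
\end{proof}

\subsection{Renormalized energy of curves}

\begin{definition}[\cite{OS1}]\label{defcurve}\rm
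The {\em renormalized energy} of a curve $K\subset\RR^3$ is
\begin{equation}\label{Espace}
E(K)=\lim_{\e\to0}\left(\frac{3\pi L(K)}{8\e}-\frac{3}{16\pi}\int_{R>\e}\lambda(\gamma,K)^2\,d\gamma\right).
\end{equation}
That of a plane curve $K=\partial\Omega$, with the boundary orientation, is
\begin{equation}\label{Eplane}
E(K)=\lim_{\e\to0}\left(\frac{2L(K)}{\e}-\int_{\Omega\times\Omega^c\setminus\Delta_\e}\frac{d^2w\,d^2z}{|z-w|^4}\right).
\end{equation}
\end{definition}

\begin{theorem}\label{thmcurve}
The limits \eqref{Espace} and \eqref{Eplane} exist, and in both cases $E(K)=I(K)$. In particular, the two definitions agree for plane curves.
\end{theorem}

\begin{proof}
For $n=3$, Proposition \ref{spheres} reads
\[
\int_{R>\e}\lambda(\gamma,K)^2\,d\gamma=\frac{2\pi^2}{\e}L(K)-\frac{16\pi}{3}I(K)+o(1),
\]
which is the claim for \eqref{Espace}.

For $n=2$, the sphere $\gamma$ is an ordered pair $(w,z)$ with midpoint $c$ and $|z-w|=2R$. Polar coordinates for $z-w$ give $d^2w\,d^2z=4R\,dR\,dc\,du$, so that $d\gamma=4|z-w|^{-4}d^2w\,d^2z$. Also $\lambda^2=1$ if exactly one of $w,z$ lies in $\Omega$, and $\lambda=0$ otherwise. Thus
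\[
\int_{\Omega\times\Omega^c\setminus\Delta_\e}\frac{d^2w\,d^2z}{|z-w|^4}=\frac18\int_{R>\e/2}\lambda(\gamma,K)^2\,d\gamma=\frac{2L(K)}{\e}-I(K)+o(1).
\]
\end{proof}

Combining this with Proposition \ref{invariance}, we conclude:

\begin{corollary}\label{invcurve}
For a curve $K\subset\RR^3$, or $K=\partial\Omega\subset\RR^2$, we have $E(f(K))=E(K)$ for every M\"obius transformation $f$ such that $f(K)$ is compact.
\end{corollary}

\begin{remark}\rm
One also recovers the formula
\[
E(K)=\frac{1}{2a_nb_n}\int\left(\#(K\cap[\gamma])-\lambda(\gamma,K)^2\right)d\gamma,\qquad n=2,3,
\]
of \cite[Propositions 4.12 and 5.7]{OS1}, together with its absolute convergence. Indeed, \eqref{substitution} with $g=\sigma$ gives
\[
\int_{R>\e}\#(K\cap[\gamma])\,d\gamma=H_\e(0)\int_K\int_{\mathbb S^{n-1}}|u\cdot T_p|\,du\,ds=\frac{2b_n^2}{\e}L(K).
\]
By Proposition \ref{spheres} and monotone convergence, it only remains to see that the integrand is non-negative for small $R$. By \eqref{chordarc}, two points of $K\cap B_R(c)$ are then joined by an arc of length $O(R)$. On this arc $|p(s)-c|^2$ is convex, so the arc stays in the ball. Thus $K\cap B_R(c)$ is empty or a single arc, and the signs of its crossings with $\wp$ alternate. Hence $|\lambda|\le1$, and $\lambda^2\le\#(K\cap[\gamma])$.
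\end{remark}

\begin{thebibliography}{BFHW}

\bibitem[AS]{AS} D.~Auckly, L.~Sadun, {\em A family of M\"obius invariant 2-knot energies}, Geometric Topology (Athens, GA, 1993), Studies in Advanced Math., AMS, 1997.

\bibitem[BFHW]{BFHW} S.~Bryson, M.~Freedman, Z.-X.~He, Z.~Wang, {\em M\"obius invariance of knot energy}, Bull. Amer. Math. Soc. (N.S.) {\bf 28} (1993), 99--103.

\bibitem[BIN]{BIN} S.~Blatt, A.~Ishizeki, T.~Nagasawa, {\em A M\"obius invariant discretization and decomposition of the M\"obius energy}, arXiv:1904.06818.

\bibitem[BP]{BP} T.~F.~Banchoff, W.~Pohl, {\em A generalization of the isoperimetric inequality}, J. Diff. Geom. {\bf 6} (1971), 175--192.

\bibitem[dCB]{dCB} J.~des Cloizeaux, R.~Ball, {\em Rigid curves at random position and linking number}, Commun. Math. Phys. {\bf 80} (1981), 543--553.

\bibitem[IN]{IN} A.~Ishizeki, T.~Nagasawa, {\em A decomposition theorem of the M\"obius energy I: Decomposition and M\"obius invariance}, Kodai Math. J. {\bf 37} (2014), 737--754.

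\bibitem[O1]{O1} J.~O'Hara, {\em Energy of a knot}, Topology {\bf 30} (1991), 241--247.

\bibitem[O2]{O2} J.~O'Hara, {\em Regularization of self inductance}, arXiv:1804.11098.

\bibitem[OS1]{OS1} J.~O'Hara, G.~Solanes, {\em M\"obius invariant energies and average linking with circles}, Tohoku Math. J. (2) {\bf 67} (2015), 51--82. Statement numbers refer to the preprint of October 2010, arXiv:1010.3764.

\bibitem[OS2]{OS2} J.~O'Hara, G.~Solanes, {\em Regularized Riesz energies of submanifolds}, Math. Nachr. {\bf 291} (2018), 1356--1373. Corrected version, arXiv:1512.07935.

\bibitem[Poh]{Poh} W.~Pohl, {\em Some integral formulas for space curves and their generalization}, Amer. J. Math. {\bf 90} (1968), 1321--1345.

\bibitem[So]{So} G.~Solanes, {\em Total curvature of complete surfaces in hyperbolic space}, Adv. Math. {\bf 225} (2010), 805--825.

\end{thebibliography}
\end{document}
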